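\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\bb}{\overline{\beta}}
\newcommand{\la}{\lambda}

\title{Every symplectic form on a closed 4-manifold is supported by a trisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lambert-Cole showed that a symplectic 1-cocycle on a trisected 4-manifold $X$, which is a triple of closed 1-forms on the three handlebodies, yields a symplectic form on $X$ when three associated contact structures are tight. We determine the exact range of this construction. Every symplectic form on $X$ arises from it, with no rationality assumption. Tightness holds if and only if some symplectic form on $X$ is positive on the leaves of the cocycle. Without tightness, cocycles exist in precisely the classes of positive square. We also answer two questions of Lambert-Cole in the negative.
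\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a closed, connected, oriented 4-manifold, and symplectic forms are required to induce its orientation. The classical topological descriptions of a symplectic form, by a Lefschetz pencil \cite{Donaldson} or a branched covering \cite{Auroux-branched}, begin with a line bundle and therefore concern rational forms. Lambert-Cole \cite{LC} gave a construction of symplectic forms whose input has real parameters. It is based on the trisections of Gay and Kirby \cite{GK}, which we place in a slightly larger class of decompositions. Indices $\la$ are taken mod 3.

\begin{definition}
A {\it tripartition} of $X$ is a decomposition into {\it sectors}
\[Z_\la=\{u_\la=\max(u_1,u_2,u_3)\},\]
where the $u_\la$ are smooth functions whose differences $p_\la=u_{\la+1}-u_\la$ satisfy
\begin{enumerate}
\item $dp_\la\neq0$ along the {\it wall} $H_\la=Z_\la\cap Z_{\la+1}$, and
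\item $dp_1\wedge dp_2\ne0$ along the {\it central surface} $\Sigma=Z_1\cap Z_2\cap Z_3$.
\end{enumerate}
The {\it spine} is $H_1\cup H_2\cup H_3$. A {\it trisection} is a tripartition whose sectors and walls are connected 1-handlebodies.
\end{definition}

By a partition of unity, it is enough to give the $u_\la$ locally. We orient $H_\la$ as part of $\del Z_\la$ and $\Sigma$ as $-\del H_\la$, and we use $s=p_{\la-1}$ as a collar coordinate on $H_\la$.

The purpose of this paper is to answer the following question.

\begin{question}
Which symplectic forms does Lambert-Cole's construction produce, and in which cohomology classes does its input exist?
\end{question}

\subsection{Cocycles and their classes}

\begin{definition}\label{def:cocycle}
A {\it symplectic 1-cocycle}, or simply a {\it cocycle}, on a tripartition is a triple $\beta$ of closed, nowhere zero 1-forms $\beta_\la$ on $H_\la$ whose restrictions $\bb_\la$ to $\Sigma$ satisfy:
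\begin{enumerate}
\item $\bb_1+\bb_2+\bb_3=0$;
\item $\bb_1\wedge\bb_2>0$ outside a finite set $B$, at whose points each $\bb_\la$ has a nondegenerate saddle;
\item near each point of $B$ we have $\beta_\la=\pi^*\bb_\la\pm ds$, where $\pi$ is a local retraction of $X$ onto $\Sigma$ and the sign does not depend on $\la$.
\end{enumerate}
\end{definition}

On a trisection this is \cite[Definition 1.3]{LC}, with the nondegeneracy used in the proofs there made explicit. That definition also asks for $2g-2$ zeros, half of each sign, and for a collar normal form along all of $\Sigma$. The counts follow from the Euler classes of $T\Sigma$ and $\ker\beta_\la|_\Sigma$, and the normal form from Moser's argument.

The class $[\beta]\in H^2(X;\RR)$ is determined by
\begin{equation}\label{eq:class}
[\beta]\cdot[\kappa]=\sum_\la\int_{H_\la}\beta_\la\wedge\kappa\qquad\text{for all closed 2-forms $\kappa$.}
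\end{equation}

\begin{definition}
A {\it spine structure} for $\beta$ is a symplectic form $\omega$ near the spine, with primitives $\alpha_\la$ near $\del Z_\la$, such that $\alpha_\la-\alpha_{\la+1}$ restricts to $\beta_\la$ on $H_\la$ and the Liouville field of $\alpha_\la$ points out of $Z_\la$ along both walls. It induces a contact structure $\xi_\la$ on a smoothing of $\del Z_\la$.

The cocycle {\it supports} a symplectic form $\omega$ on $X$ if $\omega$ has primitives on the whole sectors $Z_\la$ which restrict to a spine structure. In this case $[\omega]=[\beta]$, by Stokes' theorem.
\end{definition}

In this language, the construction reads as follows.

\begin{theorem}[{\cite[Theorem 1.4 and Propositions 4.6, 5.2]{LC}}]\label{thrm:LC}
Every cocycle $\beta$ on a trisection has a spine structure. If $\xi_\la$ is tight, then $\alpha_\la$ extends to a Liouville form on $Z_\la$. In particular, if all three $\xi_\la$ are tight, then $\beta$ supports a symplectic form.
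\end{theorem}

\subsection{Main theorem}

A 2-form $\omega$ defined near the spine {\it dominates} $\beta$ if $\beta_\la\wedge\omega>0$ on each $H_\la$, that is, if it is positive on the leaves of the three foliations. We will see that tightness of $\xi_\la$ does not depend on the spine structure. We call $\beta$ {\it tight} if all three $\xi_\la$ are tight.

\begin{theorem}\label{thrm:main}
Let $X$ be a closed, connected, oriented 4-manifold.
\begin{enumerate}
\item A cocycle $\beta$ on a trisection is tight if and only if some symplectic form on $X$ dominates it. Every dominating symplectic form in the class $[\beta]$ is isotopic to one that $\beta$ supports.
\item Every symplectic form on $X$ is supported by a tight cocycle on some trisection. Moreover, given any trisection $\cT$ and any compact set of symplectic forms, there is a single stabilization of $\cT$ on which each of these forms is supported up to isotopy.
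\item A class $a\in H^2(X;\RR)$ is the class of a cocycle on some trisection if and only if $a^2>0$. The cocycle can then be chosen with $\xi_2$ and $\xi_3$ tight.
\end{enumerate}
\end{theorem}

Thus the sufficient condition of Theorem \ref{thrm:LC} is also necessary, and it accounts for all symplectic forms.

\subsection{The role of tightness}

Three possible obstructions to the construction are discussed in \cite[Section 1.3]{LC}: there may be no cocycle, some $\xi_\la$ may lie in the wrong homotopy class, or it may be overtwisted in the right homotopy class. By Theorem \ref{thrm:main}, the first is purely cohomological once the trisection is allowed to vary. The last really occurs, on the manifold singled out there.

\begin{theorem}\label{thrm:3CP2}
Some trisection of $\#^3\CP^2$ carries a cocycle for which $\xi_2$ and $\xi_3$ are tight, while $\xi_1$ is overtwisted and homotopic to the tight contact structure.
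\end{theorem}

\subsection{The symplectic cone of a trisection}

The {\it symplectic cone} of $\cT$ is the set of classes of tight cocycles on $\cT$. By Theorem \ref{thrm:main}, the cones of the stabilizations of any $\cT$ exhaust the symplectic cone of $X$. Questions 1.7 and 1.11 of \cite{LC} ask whether the cone of $\cT$ itself always equals that of $X$, and whether cohomologous cocycles on $\cT$ are always joined by a path of cocycles. Both answers are negative.

\begin{theorem}\label{thrm:questions}
\leavevmode
\begin{enumerate}
\item The anticanonical K\"ahler class of $\CP^2\#8\overline{\CP}{}^2$ is not the class of any cocycle on the standard genus 9 trisection.
\item Some trisection of $\CP^2$ carries two cohomologous cocycles that are not joined by a path of cocycles.
\end{enumerate}
\end{theorem}

Our tightness criterion is geometric, and we do not give a combinatorial test. We also leave open the following uniqueness problem.

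\begin{question}
Are any two cocycles that support the same form related by deformations and by the stabilizations of Lemma \ref{lemma:stab}?
\end{question}

\subsection{Earlier work}

Lambert-Cole, Meier and Starkston \cite{LMS} obtained Weinstein trisections from Auroux's branched coverings. Lambert-Cole \cite{LC-constructions} used the same coverings to show that every symplectic 4-manifold has a tight cocycle, and that these persist under stabilization. The coverings require a rational class. Rational approximation does not remove this restriction, because the trisection changes with the approximation. Our proof does not use branched coverings.

We use instead a pencil with real exponents. It combines two ideas: Opshtein's singular polarizations of irrational forms \cite{Opshtein}, and the logarithmic foliations of Calvo, Mu\~noz and Presas \cite{CMP}. The analytic input is Auroux's transversality theorem \cite{Auroux-jets}. Passing from a pencil to a trisection goes back, in the smooth category, to Gay \cite{Gay}. Part (3) of Theorem \ref{thrm:main} adapts the use of overtwisted contact structures by Gay and Kirby \cite{GK-circles} in their construction of near-symplectic forms.

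Section \ref{sec:log} produces cocycles on tripartitions. Sections \ref{sec:walls} and \ref{sec:sectors} turn tripartitions into trisections. The three parts of Theorem \ref{thrm:main} are proved in Sections \ref{sec:form}, \ref{sec:pencil} and \ref{sec:positive}.

\section{A model: logarithmic functions}\label{sec:log}

The standard trisection of $\CP^2$ is given by $u_\la=\log|z_\la|$, and its cocycle is $\beta_\la=d\arg(z_{\la+1}/z_\la)$. Here $Z_3$ is a bidisk around the base point of the pencil $z_2/z_1$, and the rest of $\CP^2$ is cut in two by the real part of $\log(z_2/z_1)$. Only the logarithm of the pencil is involved, so we may allow real coefficients.

\begin{definition}\label{def:log}
Let $D=\bigcup D_j$ be a finite union of closed, connected, oriented surfaces in an open set $U\subset X$, with weights $t_j>0$. Let $C$ be a finite union of properly embedded surfaces in $U$. A {\it logarithmic function} with zeros $C$ and poles $D$ is a multivalued function $F=u+iv$ on $U\setminus(C\cup D)$, with $u$ and $dv$ single-valued, such that each point of $C\cup D$ is the origin of an oriented chart $(z,w)$ in which
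\[F=t\log z\quad\text{or}\quad F=t\log z+t'\log w .\]
In this chart $C\cup D$ is $\{z=0\}$ or $\{zw=0\}$, respectively, with the complex orientation. The coefficient is positive on a branch of $C$ and equals $-t_j$ on a branch of $D_j$. We say $F$ is {\it adapted} to a symplectic form $\omega$ if $\omega$ tames the complex structure of each of these charts at the origin.
\end{definition}

\begin{lemma}\label{lemma:model}
Suppose that $F$ is adapted to $\omega$ and that every $D_j$ meets $C$. For $R$ large, there is a tripartition with a cocycle $\beta$ dominated by $\omega$ such that
\begin{enumerate}
\item $Z_3$ consists of arbitrarily small bidisks around the points of $C\cap D$;
\item outside $Z_3$ we have $Z_2=\{u\geq R\}\cup D$, and $\beta_1=dv$;
\item $Z_2$ is a disjoint union of 1-handlebodies, and $H_2,H_3$ are disjoint unions of solid tori;
\item $[\beta]=2\pi\sum t_j\,PD[D_j]$.
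\end{enumerate}
\end{lemma}

\begin{proof}
After shrinking $U$, the set $\{u\ge R\}$ lies as close to $D$ as we like. Near a point of $C\cap D$, rescale the chart so that $F-R=t\log z-t'\log w$ with $t,t'>0$, and for small $\epsilon$ put
\[(u_1,u_2,u_3)=(t'\log|w|,\ t\log|z|,\ \log\epsilon),\qquad \beta=(dv,\ -t\,d\arg z,\ t'\,d\arg w).\]
Together with (2), this defines a tripartition and a cocycle with $B=\emptyset$. All leaves are holomorphic in the charts of Definition \ref{def:log}, so $\omega$ dominates $\beta$.

Patching together the radial vector fields of the charts shows that $Z_2\cup Z_3$ is a regular neighborhood of $D$, and that $Z_2$ is a plumbing of disk bundles over the surfaces $D_j\setminus \operatorname{int}Z_3$. These surfaces have nonempty boundary, so the plumbing is a thickened graph. This gives (3).

For (4), consider the closed 1-forms $0$, $dv$ and $-t'\,d\arg w$ on $Z_1$, $Z_2\setminus D$ and $Z_3\setminus D$. They jump by $\beta_\la$ across $H_\la$ and have period $-2\pi t_j$ on a meridian of $D_j$. Wedge with a closed 2-form $\kappa$ and apply Stokes' theorem to get $\sum\int_{H_\la}\beta_\la\wedge\kappa=2\pi\sum t_j\int_{D_j}\kappa$.
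\end{proof}

\section{Foliated walls}\label{sec:walls}

In this section $H$ is a wall with no closed component, foliated by the kernel of the corresponding form $\beta_\la$ of a cocycle. We extend this closed form over a small exterior collar. A {\it leafwise arc} is an arc that is properly embedded in $H$, lies in a leaf, and is transverse to $\del H$. Its endpoints lie in $\Sigma\setminus B$.

\begin{lemma}\label{lemma:exit}
Every point of $H$ is joined by a path in its leaf to a point outside $H$.
\end{lemma}

\begin{proof}
The union $K$ of the leaves contained in $H$ is closed. It misses $\del H$, since the only tangencies with $\del H$ are saddles. A vector field $V$ with $\beta_\la(V)=1$ preserves $\beta_\la$, so for short times its flow carries leaves in the compact set $K$ to leaves contained in $H$. Hence $K$ is also open. It is therefore a union of closed components of $H$, and so is empty.
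\end{proof}

\begin{lemma}\label{lemma:subharmonic}
There is a Morse function $\phi:H\to(-\infty,0]$, with $\del H$ as its regular zero set, which is strictly subharmonic on the leaves for some Riemannian metric.
\end{lemma}

\begin{proof}
Let $\phi_0\le 0$ be any function with regular zero set $\del H$. Along $\del H$ its leafwise critical points are the points of $B$, and they are saddles. Choose a metric whose leafwise Laplacian $\nabla^2$ satisfies $\nabla^2\phi_0>0$ on $B$. For $N$ large, $\phi_1=e^{N\phi_0}-1$ satisfies $\nabla^2\phi_1>0$ on $\{\phi_1\geq-4c\}$ for some $c>0$.

Given $x\in H$, Lemma \ref{lemma:exit} provides a closed disk $E$ in the leaf whose interior contains both $x$ and a point outside $H$. Choose $\rho\ge0$ on $E$ with regular zero set $\del E$ and with a single critical point, lying outside $H$. For $A$ large,
\[\nabla^2e^{-A/\rho}=e^{-A/\rho}\left(A^2\rho^{-4}|\nabla\rho|^2-2A\rho^{-3}|\nabla\rho|^2+A\rho^{-2}\nabla^2\rho\right)\]
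is positive on $H\cap\operatorname{int}E$. The same holds on nearby leaves of a product neighborhood $E\times I$. Multiply $e^{-A/\rho}$ by a bump function on $I$ and extend by zero. The result is leafwise subharmonic on $H$, and strictly so near $x$. A finite sum of such functions is a function $\phi_2$ with $\nabla^2\phi_2>0$ on $H$, and we scale it so that $|\phi_2|<c/2$.

Take a regularized maximum of $\phi_1$ and $\phi_2-2c$, and perturb it in the interior to be Morse.
\end{proof}

\begin{proposition}\label{prop:arcs}
There are finitely many disjoint leafwise arcs in $H$ whose exterior is a disjoint union of handlebodies.
\end{proposition}

\begin{proof}
The function $\phi$ has no critical point of index 3. Call a path in a leaf {\it ascending} if $d\phi>0$ along it. Near each point of $H$ there is a vector field $V$ tangent to the leaves with $V\phi>0$ or $VV\phi>0$. Start at a nearby point where the leafwise differential of $\phi$ is nonzero. After a tiny ascending step we have $V\phi\neq0$, and following $\pm V$ then raises $\phi$ by a definite amount or reaches $\del H$. By compactness this amount is uniform. So every point where the leafwise differential is nonzero is joined to $\del H$ by an ascending path.

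At a critical point of index 2, the Hessian is positive on some line tangent to the leaf. Leave the point in both directions along this line and continue to $\del H$ by ascending paths. Make all these paths transverse within their leaves and resolve each crossing compatibly with the orientations. They remain ascending, and we obtain disjoint leafwise arcs, one through each critical point of index 2. For a suitable gradient-like vector field they are the ascending manifolds of these points. Their exterior therefore has only handles of index 0 and 1.
\end{proof}

\section{Recovering the form}\label{sec:form}

We associate to a cocycle a semipositive closed form $\Omega$ concentrated near the spine. Adding multiples of $\Omega$ is an inflation argument, in the spirit of Thurston's construction and of Giroux's uniqueness proof for contact structures supported by an open book.

\subsection{Extending the cocycle}

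Let $\beta$ be a cocycle on a tripartition. Choose a retraction $\pi$ onto $\Sigma$ extending those in Definition \ref{def:cocycle}(3), so that $(\pi,p_1,p_2)$ identifies a neighborhood of $\Sigma$ with $\Sigma\times D^2$. On the collar of $H_\la$ we can write $\beta_\la=\pi^*\bb_\la+d(sg_\la)$, with $g_\la=\pm1$ near $B$. Extend $g_\la$ over $\Sigma\times D^2$, keeping this property, and put
\[b_\la=\pi^*\bb_\la+\tfrac12\,d\big((p_{\la-1}-p_{\la+1})g_\la+p_\la(g_{\la-1}-g_{\la+1})\big).\]
Then $b_1+b_2+b_3=0$ and $b_\la$ restricts to $\beta_\la$. Extend $b_\la$ to a closed form near all of $H_\la$ that still restricts to $\beta_\la$, and set $\sigma_\la=dp_\la\wedge b_\la$. A form $\omega$ dominates $\beta$ exactly when $\sigma_\la\wedge\omega>0$ along each $H_\la$.

Near $\Sigma$ the three products $\sigma_\la\wedge\sigma_{\la+1}$ coincide. They are positive along $\Sigma\setminus B$, and near $B$ they equal $dp_2\wedge dp_1\wedge\pi^*(\bb_1\wedge\bb_2)$. Hence
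\begin{equation}\label{eq:sigma}
\sigma_\la\wedge\sigma_{\la+1}\geq0\quad\text{on a neighborhood of $\Sigma$.}
\end{equation}

\subsection{Inflation along the spine}

\begin{lemma}\label{lemma:inflate}
Fix a neighborhood $N$ of the spine and a compact family of closed 2-forms on $N$ that dominate $\beta$. There is a closed 2-form $\Omega$ on $X$, with primitives $\gamma_\la$ near $Z_\la$, all vanishing outside $N$, such that for each $\omega$ in the family:
\begin{enumerate}
\item $\gamma_\la-\gamma_{\la+1}$ restricts to $\beta_\la$ on $H_\la$, and so $[\Omega]=[\beta]$;
\item $\Omega^2\ge0$ and $\omega\wedge\Omega\geq0$, and $\omega\wedge\Omega>0$ along the spine;
\item if $\alpha$ is a primitive of $\omega$ near $\del Z_\la$, then $(\alpha+K\gamma_\la)\wedge(\omega+K\Omega)>0$ on both faces of $\del Z_\la$ for all large $K$, uniformly in compact families.
\end{enumerate}
\end{lemma}

\begin{proof}
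Let $M$ be the convolution of $\max(u_1,u_2,u_3)$, as a function on $\RR^3$, with the product of three copies of an even bump function of integral one that is positive exactly on $(-\delta,\delta)$. Regard $\rho_\la=\del_\la M$ and $c_\la=-\del_\la\del_{\la+1}M$ as functions on $X$. They are nonnegative and satisfy
\[\rho_1+\rho_2+\rho_3=1,\qquad d\rho_\la=c_{\la-1}\,dp_{\la-1}-c_\la\,dp_\la .\]
Moreover $c_\la>0$ on $H_\la$, and the supports of $c_\la$, $\rho_{\la+1}|_{Z_\la}$ and $\rho_\la|_{Z_{\la+1}}$ shrink to $H_\la$ as $\delta\to0$. For small $\delta$, define
\[\gamma_\la=\rho_{\la+1}b_\la-\rho_{\la-1}b_{\la-1},\qquad\Omega=c_1\sigma_1+c_2\sigma_2+c_3\sigma_3 .\]
Using $\sum b_\la=0$ we find $d\gamma_\la=\Omega$ and $\gamma_\la-\gamma_{\la+1}=b_\la$. This is (1), and (2) follows from \eqref{eq:sigma} and domination.

By symmetry, it suffices to check (3) on $H_1$ for $\la=1,2$. Restrict all forms to $H_1$ and put $\eta=\frac12(b_2-b_3)$. On $H_1$ we have $\rho_1=\rho_2$, while $\rho_3$ is a function of $s$ with $\rho_3'<0$ wherever $\rho_3>0$. Therefore
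\[\gamma_1=\tfrac12\beta_1+\rho_3\eta,\qquad\gamma_2=-\tfrac12\beta_1+\rho_3\eta,\qquad\Omega=\rho_3'\,ds\wedge\eta .\]
For $\la=1$, the coefficient of $K^2$ in (3) is $-\frac12\rho_3'\,ds\wedge\beta_1\wedge\eta$. The form $ds\wedge\beta_1\wedge\eta$ equals $ds\wedge\pi^*(\bb_1\wedge\bb_2)$ along $\Sigma$. It also does so near $B$, where $\eta=\frac12\pi^*(\bb_2-\bb_3)$. So for small $\delta$ this coefficient is nonnegative, and it vanishes only where $\rho_3=0$ or $\eta=0$. At such points $\Omega=0$ and $\gamma_1=\frac12\beta_1$, so the coefficient of $K$ is $\frac12\beta_1\wedge\omega>0$. Compactness now gives (3). For $\la=2$ both signs are reversed, as is the boundary orientation of $H_1$.
\end{proof}

By (2), the form $\omega+K\Omega$ is symplectic wherever $\omega$ is, for every $K\geq0$. For large $K$ it is symplectic near the spine in any case. Since domination is a convex condition, it follows that
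\begin{equation}\label{eq:homotopic}
\begin{gathered}\text{any two symplectic forms dominating $\beta$}\\ \text{are joined by symplectic forms near the spine.}\end{gathered}
\end{equation}
The lemma also computes the square of the class:
\begin{equation}\label{eq:square}
[\beta]^2=\sum_\la\int_{H_\la}\beta_\la\wedge d\gamma_\la=\sum_\la\int_\Sigma\bb_\la\wedge\gamma_\la=\int_\Sigma\bb_1\wedge\bb_2 .
\end{equation}

\subsection{Tightness}

The form of a spine structure dominates $\beta$, because $\beta_\la\wedge\omega=\alpha_\la\wedge\omega-\alpha_{\la+1}\wedge\omega$ (compare \cite[Lemma 2.6]{LC-adjunction}).

To compare arbitrary spine structures we use the monopole contact invariant $\mathbf c(\xi)$. It vanishes if $\xi$ is overtwisted and is nonzero if $\xi$ is strongly fillable. The map induced by a strong symplectic cobordism sends the invariant of the convex end to that of the concave end \cite{Echeverria}.

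\begin{proposition}\label{prop:tight}
Let $\beta$ be a cocycle on a trisection, with any spine structure. Then $\xi_\la$ is tight if and only if $\beta$ is dominated by a symplectic form defined near the union of $Z_\la$ and the spine.
\end{proposition}

\begin{proof}
If $\xi_\la$ is tight, Theorem \ref{thrm:LC} gives such a form. Conversely, given such a form, write it as $d\alpha$ near $Z_\la$, using $H^2(Z_\la)=0$. Let $\alpha_\la$ be the primitive in the spine structure, and let $Y\subset\operatorname{int}Z_\la$ be a smoothing of $\del Z_\la$ on which it defines $\xi_\la$. Apply Lemma \ref{lemma:inflate} to the segment between the two symplectic forms, with $N$ disjoint from $Y$.

For $K$ large, each of the forms $(1-t)\alpha+t\alpha_\la+K\gamma_\la$ is a Liouville form near $\del Z_\la$ with outward Liouville field. By Gray's theorem they define the same contact structure $\xi'$ up to isotopy. For $t=0$ the form is Liouville on all of $Z_\la$, so $\mathbf c(\xi')\neq0$. For $t=1$ it makes the collar between $Y$ and $\del Z_\la$ a strong cobordism from $\xi_\la$ to $\xi'$. This cobordism is smoothly a product, so its map is injective on the summand containing $\mathbf c(\xi')$. Hence $\mathbf c(\xi_\la)\ne0$.
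\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:main}(1)]
The first assertion follows from Proposition \ref{prop:tight} and Theorem \ref{thrm:LC}. Suppose that $\omega$ dominates $\beta$ and $[\omega]=[\beta]$. Write $\omega=\Omega+d\nu$. The forms $\omega_K=(\omega+K\Omega)/(1+K)$ are symplectic and cohomologous for $K\geq0$. On $Z_\la$ they have the primitives $\gamma_\la+\nu/(1+K)$, whose differences restrict to $\beta_\la$. By Lemma \ref{lemma:inflate}(3), $\beta$ supports $\omega_K$ for large $K$.
\end{proof}

\begin{remark}
Let $\omega'$ be a second dominating symplectic form in the class $[\beta]$, for instance the one built in \cite{LC}. For large $K$ the spine structures of $\omega_K$ and $\omega'_K$ are joined by a segment of spine structures. This path extends over the sectors, by Gray's theorem and an isotopy of each sector inside its Liouville completion. So after an isotopy $\omega$ and $\omega'$ have the same spine structure. They can differ only in the exact fillings of the tight $\#^kS^1\times S^2$, and each such filling is deformation equivalent to the Weinstein 1-handlebody used in \cite{LC}; see \cite{Wendl} and \cite[Theorem 16.9]{CE}.
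\end{remark}

\section{Simplifying the sectors}\label{sec:sectors}

In this section $\beta$ is a cocycle on a tripartition, dominated by a symplectic form $\omega$ on an open set $U$ containing the spine. A {\it modification} replaces these data by data of the same kind, with the same $U$ and the same class $[\beta]$. The form $\omega$ may change only along a path of symplectic forms $\omega+t\,d\nu$, with $\nu$ compactly supported in $U$. Any change of the tripartition and cocycle inside a ball preserves $[\beta]$, since in \eqref{eq:class} we can take $\kappa$ to vanish on the ball.

\subsection{Local normalizations}

Around any point there are cutoff functions $\chi$, equal to 1 near the point and with arbitrarily small support, for which $|x|\,|d\chi|$ is arbitrarily small. If $\nu$ vanishes at the point, then $d(\chi\nu)$ is uniformly close to $\chi\,d\nu$. We use this familiar device twice.

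First, suppose that a dominated triple satisfies only conditions (1) and (2) of Definition \ref{def:cocycle}. At a point of $B$ all three foliations are tangent to $\Sigma$, so each $\beta_\la(\del_s)$ has the sign of $\omega|_{T\Sigma}$. With this sign, write $\pi^*\bb_\la\pm ds-\beta_\la=d\nu_\la$, where $\nu_\la$ vanishes on $\Sigma$. The triple $\beta_\la+d(\chi\nu_\la)$ is still dominated, and it satisfies (3). So we need only verify (1) and (2) below.

Second, near a point of $\Sigma\setminus B$, the functions $p_1,p_2$ and primitives of $b_1,b_2$ are coordinates. After a linear change we get a {\it standard chart} $(p,\theta,h,k)$, in which
\begin{equation}\label{eq:standard}
(u_1,u_2,u_3)=(-p,\ p,\ h),\qquad\beta=(2\,d\theta,\ dk-d\theta,\ -dk-d\theta).
\end{equation}
The form $\omega_0=dp\wedge d\theta+dh\wedge dk=\frac12(\sigma_2+\sigma_3)$ dominates $\beta$, and $\omega\wedge\omega_0>0$ at the origin. So the segment from $\omega$ to $\omega_0$ consists of dominating symplectic forms near the origin. Let $\nu$ be the radial primitive of $\omega_0-\omega$. Adding $d(\chi\nu)$ to $\omega$ is a modification after which $\omega=\omega_0$ near the origin.

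\begin{definition}
A {\it thimble} is a neatly embedded Lagrangian disk $\Delta\subset Z_1\cap U$ whose boundary is tangent to the leaves of $H_1$ and $H_3$. It may have corners on $\Sigma\setminus B$. Near each corner we require $\Delta=Z_1\cap\{\theta=k=0\}$ in some standard chart.
\end{definition}

The second normalization, applied at a corner, keeps $\Delta$ Lagrangian, because $\nu$ vanishes on $\Delta$. Cyclically relabeling the sectors changes a standard chart by a linear map that preserves the plane $\{\theta=k=0\}$.

\subsection{Stabilization}

\begin{lemma}\label{lemma:stab}
Let $\tau\subset H_\la$ be a leafwise arc. There is a modification, supported arbitrarily near $\tau$, which adds a 1-handle with core $\tau$ to $Z_{\la-1}$ and shrinks the other two sectors by an isotopy. It drills $\tau$ out of $H_\la$ and adds a 1-handle to each of the other walls. The isotopy carries a thimble $\Delta$ to a thimble in both of the following cases.
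\begin{enumerate}
\item The arc $\tau\subset H_1$ meets $\Delta$ in one interior point of $\tau$, where it crosses $\del\Delta$. Then $\del\Delta$ acquires one new edge, in $H_3$.
\item The arc $\tau\subset H_3$ is an edge of $\del\Delta$. Then this edge is replaced by an arc in $H_1$ that runs once over the new 1-handle of $Z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relabel so that $\la=1$. In case (2) the thimble then lies in $Z_2$.

{\it Coordinates.} Arrange that $\omega=\omega_0$ in standard charts at both ends of $\tau$, and that $\tau$ lies in $\{k=0\}$ there. Prolong $H_1$ past the ends as $\{p=0\}$, and let $S$ be a neighborhood of $\tau$ in its leaf. Near $\tau$ write $\beta_1=2\,d\theta$ with $\theta|_S=0$. The kernel of $\omega|_{H_1}$ is transverse to the leaves. Flowing along it identifies a neighborhood of $\tau$ in $H_1$ with $S\times\{|\theta|<\epsilon\}$, so that $\omega|_{H_1}$ is the pullback of an area form $\omega_S$.

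Extend $\theta$ off $H_1$ so that it agrees with the two charts and vanishes on $\Delta$. The vector field $V$ with $\iota_V\omega=d\theta$ is transverse to $H_1$ by domination, and it is tangent to $\Delta$. Let $p$ be its flow time from $H_1$. Then
\[\omega=\omega_S+dp\wedge d\theta\]
near $\tau$, compatibly with both charts. Choose an oriented coordinate $w=x+iy$ on $S$ such that $\tau=[-1,1]$ and $h+ik=w^2-1$ near the ends. In case (1) we also arrange that $\del\Delta\cap S=\{x=0\}$. Now \eqref{eq:standard} describes the tripartition and the cocycle on a whole neighborhood of $\tau$, with $h=x^2-y^2-1$ and $k=2xy$.

{\it The move.} Fix a small $\delta>0$. Choose $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)>1$, with $-1<\psi'<0$ on $[0,1+\delta)$, and with $\psi=0$ afterwards. Keep the formulas \eqref{eq:standard} and the function $k$, but replace $h$ by
\[h=x^2-y^2-1+\psi\big(x^2+(y^2+\theta^2)/\delta^2\big).\]
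Where $h$ has changed we have $h\le\delta$, so the tripartition changes only within distance $O(\delta)$ of $\tau$. As in the usual picture of a handle attachment, $0$ is a regular value of $h$, and $\{h\geq0\}$ has gained a 1-handle with core $\tau$. The stated effect on the topology follows from the descriptions
\[Z_3=\{|p|\le h\},\qquad Z_1=\{p\le-\max(h,0)\},\qquad Z_2=\{p\geq\max(h,0)\}.\]

Write $d_S$ for the differential along $S$. Then
\[d_Sh\wedge dk=4\big(x^2(1+\psi')+y^2(1-\psi'/\delta^2)\big)\,dx\wedge dy\]
is positive for $w\neq0$ and zero for $w=0$. Domination is clear on $H_1$, and on the other two walls it follows from
\[(dh\mp dp)\wedge(dk\mp d\theta)\wedge\omega=(\omega_S+d_Sh\wedge dk)\wedge dp\wedge d\theta>0 .\]
Along $\Sigma=\{p=h=0\}$ we have $dp_1\wedge\beta_1\wedge dp_2\wedge\beta_2=4\,dp\wedge d\theta\wedge d_Sh\wedge dk$. So $\bb_1\wedge\bb_2>0$ except at the two points of $\Sigma$ with $w=0$. Near these points $\Sigma$ is a graph
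\[\theta=\theta_0+A_1x^2-A_2y^2+\cdots,\qquad A_1A_2>0 .\]
Hence $\theta$ and $2xy\pm\theta$ all have nondegenerate saddles there, and we have a cocycle.

Finally, $\Delta$ is the intersection of its sector with the plane $\{x=\theta=0\}$ in case (1), and with $\{y=\theta=0\}$ in case (2). Both $\theta$ and $k$ vanish on these planes, so the intersection with the new sector is a thimble of the stated form. At the two new corners in case (1), $(p,\theta,h,k)$ is a standard chart.
\end{proof}

When $\tau$ is a short arc near a point of $\Sigma\setminus B$ in a trisection, this is the usual stabilization of $Z_{\la-1}$.

\subsection{Moving a 2-handle across a wall}

\begin{lemma}\label{lemma:transfer}
Let $\Delta$ be a thimble with $\del\Delta\subset\operatorname{int}H_1$. There is a modification, supported arbitrarily near $\Delta$, which removes a tubular neighborhood of $\Delta$ from $Z_1$ and adds it to $Z_2$ as a 2-handle.
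\end{lemma}

\begin{proof}
As in the previous proof, near $\del\Delta$ there are coordinates in which
\[\omega=d\varphi\wedge d\mu+dp\wedge d\theta,\qquad H_1=\{p=0\},\qquad\beta_1=d\theta,\qquad\Delta=\{\mu=\theta=0,\ p\leq0\},\]
where $\varphi\in\RR/2\pi\ZZ$. View $(1+p,\varphi)$ as polar coordinates on $\RR^2$, with conjugate momenta $(\theta,\mu)$. By the relative Lagrangian neighborhood theorem, these coordinates extend to an identification of a neighborhood of $\Delta$ with a neighborhood of the unit disk of the zero section in $T^*\RR^2=\{(q,P)\}$. There $Z_1=\{|q|\le1\}$ and $\beta_1=d(q\cdot P)$.

Rotation is a Hamiltonian circle action with moment map $\mu=q_1P_2-q_2P_1$. Its orbit map is
\[(\zeta,\mu):T^*\RR^2\to\CC\times\RR,\qquad\zeta=|q|^2-|P|^2+2i\,q\cdot P,\]
which is proper and is a submersion away from the origin. The disk $\Delta$ is the preimage of $[0,1]\times\{0\}$. The wall is the preimage of the surface $\zeta=1-\theta^2-\mu^2+2i\theta$, and the leaves are the preimages of the curves on which $\theta$ is constant.

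Let $\Psi_t$ be an isotopy of $\CC$, supported near $[0,1]$, that pushes the point $1$ along the real axis past $0$. Let $\chi$ be a bump function with small support and $\chi(0)=1$. Apply the finger move $(\zeta,\mu)\mapsto(\Psi_{\chi(\mu)}(\zeta),\mu)$ to the surface and to its function $\theta$. Define the new wall and the new form $\beta_1=d\theta$ by pulling back. The new surface misses the origin, so the new wall is smooth. The finger is a regular neighborhood of $[0,1]\times\{0\}$, so its preimage is a tubular neighborhood of $\Delta$.

Each new leaf is invariant under the circle action, and $\mu$ has no critical point on it. Since $\iota_{\del_\varphi}\omega=d\mu$, the leaves are symplectic. Thus $\beta_1\wedge\omega$ is nowhere zero, and it is positive because it is positive on the unchanged part of the wall.
\end{proof}

\subsection{From a tripartition to a trisection}

\begin{proposition}\label{prop:simplify}
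Suppose that no wall has a closed component and that
\begin{enumerate}
\item $Z_2$ and $Z_3$ are disjoint unions of 1-handlebodies, contained in $U$;
\item there are disjoint thimbles $\Delta_1,\dots,\Delta_r$, with boundaries in $\operatorname{int}H_1$, whose exterior in $Z_1$ is a disjoint union of 1-handlebodies;
\item there are disjoint leafwise arcs $\tau_1,\dots,\tau_r\subset H_1$ such that $\tau_i$ crosses $\del\Delta_i$ once and meets the thimbles nowhere else.
\end{enumerate}
Then a sequence of modifications produces a cocycle on a trisection, with $Z_2\cup Z_3\subset U$.
\end{proposition}

\begin{proof}
Stabilize along $\tau_i$, so that $\Delta_i$ acquires an edge in $H_3$. Then stabilize along that edge. Now $\del\Delta_i$ lies in $\operatorname{int}H_1$ again, and it runs once over a new 1-handle of $Z_2$ that the other thimbles miss. Apply Lemma \ref{lemma:transfer} to $\Delta_i$. The 2-handle added to $Z_2$ cancels this 1-handle. When this has been done for all $i$, each sector is a disjoint union of 1-handlebodies, and still no wall has a closed component.

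Next, stabilize along the arcs in $H_1$ given by Proposition \ref{prop:arcs}, and then do the same for $H_2$ and $H_3$. Each step only adds 1-handles to the other two walls and to one sector. So at the end all walls and sectors are disjoint unions of 1-handlebodies.

A 1-handlebody of dimension 3 or 4 has connected boundary. Hence each component of $\Sigma$ determines one component of each wall and of each sector, and the union of these is open and closed in $X$. Since $X$ is connected, we have a trisection.
\end{proof}

\section{Irrational pencils}\label{sec:pencil}

Let $\omega$ be any symplectic form on $X$.

\begin{proposition}\label{prop:pencil}
There is a logarithmic function $F=u+iv$ with $U=X$, adapted to $\omega$, such that
\begin{enumerate}
\item $2\pi\sum t_jPD[D_j]=[\omega]$, each surface in $D$ meets $C$, and each surface in $C$ meets $D$;
\item $du\wedge dv\wedge\omega>0$ except at finitely many points $x_i$, near which $F-F(x_i)$ is a nondegenerate complex quadratic form in Darboux coordinates;
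\item the values $v(x_i)$ are distinct modulo the periods of $dv$.
\end{enumerate}
\end{proposition}

We recall the result we need from \cite[Theorem 1.1 and Proposition 3.1]{Auroux-jets}. Fix a compatible almost-complex structure $J$, and measure all norms in the metric $n\,\omega(\cdot,J\cdot)$. Let $E_n$ be a direct sum of a fixed number of Hermitian line bundles, each with curvature $-in\omega$ plus a form that is $C^\infty$-bounded in the unscaled metric. Such a sequence is asymptotically very ample and locally splittable in Auroux's sense. Sections of $E_n$ are {\it asymptotically holomorphic} if all their derivatives are bounded and their $\dbar$ is $O(n^{-1/2})$ with all derivatives. Suppose that the holomorphic jet bundles of $E_n$ are stratified by copies of a fixed finite Whitney stratification by complex submanifolds, invariant under the changes of local coordinates and trivializations. Then, for large $n$, any asymptotically holomorphic sections have arbitrarily small asymptotically holomorphic perturbations whose jets are transverse to the strata, uniformly in $n$.

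\begin{proof}[Proof of Proposition \ref{prop:pencil}]
{\it Line bundles.} Let $e_1,\dots,e_m$ be a basis of the integral lattice in $H^2(X;\RR)$, and let $N=2m+1$. Write $n[\omega]/2\pi=\ell_n+\sum y_je_j$ with $\ell_n$ integral and $y_j\in[1,2)$. Choose line bundles $L_0,\dots,L_m$ with real Chern classes $\ell_n,\ \ell_n+Ne_1,\dots,\ell_n+Ne_m$. These classes lie at bounded distance from $n[\omega]/2\pi$, so the bundles have connections with curvature as above. With $t_j=y_j/N$ for $j\geq1$ and $t_0=1-\sum_{j\geq1}t_j$, we have
\[n[\omega]=2\pi\sum t_j\,c_1(L_j),\qquad 1/N\le t_j\le1 .\]
Pass to a subsequence along which each $t_j$ converges, say to $t_j^\infty$. For sections $s_j,s_j'$ of $L_j$, put
\[F=\sum_jt_j\log(s_j/s_j').\]

{\it Transversality.} Apply Auroux's theorem to $E_n=\bigoplus_j(L_j\oplus L_j)$, stratified by the coordinate subspaces. We obtain $\eta>0$, independent of $n$, with the following property.
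\begin{itemize}
\item[(T1)] At each point at most two of the sections have norm less than $\eta$. The joint derivative of those that do has a right inverse of norm at most $1/\eta$.
\end{itemize}
Next, in the space of 1-jets consider the smooth variety on which all sections are nonzero and $\sum t_j^\infty(\del s_j/s_j-\del s_j'/s_j')=0$. It is invariant under changes of coordinates and of the trivializations of the $L_j$. So is the canonical Whitney stratification of its closure that has it as the top stratum. Apply the theorem again, with a perturbation small enough to preserve (T1) after decreasing $\eta$. Let $\mu(x)$ be the least of the norms of the sections at $x$. Since $t_j\to t_j^\infty$, we obtain:
\begin{itemize}
\item[(T2)] For each $\mu_0>0$ and for large $n$, the form $\del F$ is uniformly transverse to zero on $\{\mu\geq\mu_0\}$.
\end{itemize}

{\it Near the zeros and poles.} Let $C$ and $D$ be the unions of the zero sets of the $s_j$ and of the $s_j'$. By (T1), the sections vanishing at a point are, in local trivializations, part of a chart whose complex structure at that point is $O(n^{-1/2})$-close to $J$. The other terms of $F$ are smooth, and we absorb them by multiplying $z$ by a nonvanishing function. So $F$ is a logarithmic function adapted to $\omega$. Also (T1) gives uniform positive constants $c,A$ with
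\[|\del F|\geq c/\mu-A\quad\text{where $\mu<\eta$},\qquad|\dbar F|\le An^{-1/2}/\mu\quad\text{everywhere}.\]
Hence, for a small fixed $\mu_0$ and large $n$, we have $|\del F|\geq1$ and $|\dbar F|<|\del F|$ on $\{\mu\le2\mu_0\}$. The inequality $|\dbar F|<|\del F|$ is equivalent to $du\wedge dv\wedge\omega>0$.

{\it Near the critical points.} Here we argue as in \cite{Donaldson}. By (T2), for each small fixed $\rho$ the zeros $x_i$ of $\del F$ are more than $5\rho$ apart, and $|\del F|$ is bounded below, uniformly in $n$, outside the $\rho$-balls around them. So $|\dbar F|<|\del F|$ there for large $n$. In Darboux coordinates $z$ for $n\omega$ that are complex linear at $x_i$, we have $F=F(x_i)+Q+G$. Here $Q$ is a uniformly nondegenerate complex quadratic form, $G(0)=0$, and $|dG|\le A(|z|^2+n^{-1/2})$. Cut off $G$ so that it vanishes for $|z|\le\rho$ and is unchanged for $|z|\geq2\rho$. In between, its derivative is $O(\rho^2+n^{-1/2})$, whereas $|dQ|\geq c\rho$. Taking $\rho$ small and then $n$ large gives (2).

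The group of periods of $dv$ is countable. So we achieve (3) by adding to $v$ small generic multiples of bump functions equal to 1 near the $x_i$. Finally, divide $F$ by $n$. The weighted sums of the surfaces in $C$ and in $D$ are then both dual to $[\omega]/2\pi$. Each connected surface in $C$ or $D$ has positive area, so it meets the other collection. This gives (1).
\end{proof}

\begin{proposition}\label{prop:dominated}
Some trisection of $X$ carries a cocycle in the class $[\omega]$ that is dominated by $\omega$.
\end{proposition}

\begin{proof}
Take $F$ from Proposition \ref{prop:pencil}, and take $R$ large, with $|u(x_i)|<R$ for all $i$. We verify the hypotheses of Proposition \ref{prop:simplify} for the cocycle of Lemma \ref{lemma:model}. Hypothesis (1) is part of that lemma. Since $[\omega]=[\beta]$, Lemma \ref{lemma:inflate}(1) shows that $\omega$ is exact on $Z_1$. A closed component of $H_1$ would therefore have $\int\beta_1\wedge\omega=0$, so there is none.

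{\it Thimbles.} Define $V$ by $\iota_V\omega=dv$. It preserves $\omega$ and $v$, and $du(V)>0$ away from the $x_i$. Each $x_i$ is a hyperbolic zero of $V$ with a Lagrangian unstable manifold. By Proposition \ref{prop:pencil}(3), no trajectory joins two zeros. Near a point of $C\cap D$, the speed $|V|/du(V)$ is $O(1/|dF|)$, which is at most a constant times the distance to that point. So no trajectory reaches $C\cup D$ while $u$ stays bounded. Hence the unstable manifold of $x_i$ meets $\{u\le R\}$ in a compact disk $\Delta_i$, on which $v$ is constant. Choose $Z_3$ small enough to miss these disks. They are then disjoint thimbles, and their boundaries lie in distinct leaves.

Near a point of $C\cap D$, the flow $(z,w)\mapsto(e^{r/t}z,e^{r/t'}w)$ preserves $F$ and is transverse to $\del Z_3$. After rounding corners, we can add a multiple of its generator to $V$ to make $V$ tangent to $\del Z_3$, without changing $du(V)$. By Morse theory, the exterior of the thimbles in $Z_1$ is then diffeomorphic to the part of $\{u\le-R\}\cup C$ outside $Z_3$. This is a plumbing over the punctured surfaces of $C$. As in Lemma \ref{lemma:model}, it is a disjoint union of 1-handlebodies.

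{\it Dual arcs.} Cut the leaf containing $\del\Delta_i$ along this curve, and let $S$ be a resulting component. We claim that $S$ meets $\del H_1$. If it does not and $S$ is compact, then capping $S$ with copies of $\Delta_i$ gives a cycle in $Z_1$ of positive area, which is impossible. If $S$ is not compact, choose points of $S$ whose distance from $\del\Delta_i$ within the leaf tends to infinity, and which converge in $H_1$. By Lemma \ref{lemma:exit}, the limit point has a path in its leaf that leaves $H_1$. The points of the sequence eventually have nearby such paths, of bounded length, and these miss $\del\Delta_i$. This proves the claim. So both sides of $\del\Delta_i$ are joined to $\del H_1$ in the cut leaf, which gives the arc $\tau_i$. These arcs lie in distinct leaves.

Proposition \ref{prop:simplify} now gives a cocycle on a trisection, dominated by a form isotopic to $\omega$. Pull it back by Moser's isotopy.
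\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:main}(2)]
The first assertion follows from Proposition \ref{prop:dominated}, part (1), and Moser's theorem.

For the second, say that a trisection {\it carries} $\omega$ if a form isotopic to $\omega$ dominates a cocycle on it in the class $[\omega]$. This is an open condition on $\omega$. Indeed, each element of a basis of $H^2(X;\RR)$ is represented by a form that vanishes near $B$, and this form has primitives on the sectors that vanish near $B$. Adding small multiples of the differences of these primitives to a given cocycle produces nearby cocycles in all nearby classes.

A compact set of forms is therefore carried by finitely many trisections. By \cite{GK}, these and $\cT$ have a common stabilization up to isotopy. By Lemma \ref{lemma:stab}, it carries all of the forms. Now apply part (1).
\end{proof}

\section{Classes of positive square}\label{sec:positive}

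\subsection{Existence of cocycles}

\begin{proof}[Proof of Theorem \ref{thrm:main}(3)]
The condition $a^2>0$ is necessary by \eqref{eq:square}. Suppose that it holds. We construct data satisfying the hypotheses of Proposition \ref{prop:simplify}. Proposition \ref{prop:tight} then shows that $\xi_2$ and $\xi_3$ are tight.

\smallskip\noindent{\bf Step 1: Surfaces.} The class $a$ is a convex combination of nearby rational classes. So $a=2\pi\sum t_jPD[D_j]$, with $t_j>0$, for connected oriented surfaces with all $D_i\cdot D_j>0$. After tubing, $D=\bigcup D_j$ has only positive transverse double points.

Let $N$ be a plumbing neighborhood of $D$, and build $X$ from $N$ without 0-handles. For each 1-handle, slide its feet to lie over $D_1$ and add a tube to $D_1$ along its core. The new plumbing, together with a 2-handle along the meridian disk of the tube, is isotopic to the old plumbing together with the 1-handle. Indeed, both are regular neighborhoods of the union of $D$ and the solid tube. So we may assume that $X$ is built from $N$ by handles of index at least 2. The cores of the 2-handles are then disks whose exterior in $X\setminus\operatorname{int}N$ is a disjoint union of 1-handlebodies.

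Now add a trivial handle to $D_1$ inside a 3-ball, and continue to write $D$ and $N$ for the result. The handle has two compressing disks $E_\pm$ in the 3-ball, whose boundaries on $D_1$ meet once. They give disjoint disks in $W=X\setminus\operatorname{int}N$. Their exterior in $W$ is the exterior of the previous plumbing.

\smallskip\noindent{\bf Step 2: A contact structure.} Regard $N$ as a plumbing of Hermitian disk bundles of radius $\rho$, with product charts $(z,w)$ at the double points. Then $Y=\del W$ is a union of circle bundles over the surfaces $D_j^\circ$ obtained by removing a disk around each double point. These are glued along the tori $|z|=|w|=\rho$.

Over $D_j^\circ$ let $A$ be $-t_j$ times a connection form, chosen so that $dA$ is the pullback of an area form. Near a torus where $D_j=\{z=0\}$ meets $D_i=\{w=0\}$ we require
\[A=-t_j\,d\arg z+(|w|^2-\rho^2-t_i)\,d\arg w .\]
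This is possible because the total area is forced to be $2\pi\sum_it_i\,D_i\cdot D_j>0$. The forms $A$ agree on the tori and define a positive contact structure $\xi$ on $Y$; near a torus we use the slope of $\xi$ as the transverse coordinate. The curves $\del E_\pm$ project to independent classes in $H_1(D_1)$. By adding a closed form to the connection, we can therefore make them Legendrian.

\smallskip\noindent{\bf Step 3: Framings.} For a disk in $W$ with Legendrian boundary, let $e$ be the Euler number of its normal bundle relative to the contact framing. The normal direction to the 3-ball shows that $e(E_\pm)=0$. Stabilize each Legendrian $\del E_\pm$ once, so that $e(E_\pm)=-1$.

The boundary $Y'$ of the exterior of $E_\pm$ is now obtained by contact $(+1)$-surgery on the two stabilized knots. It is overtwisted, since a Legendrian divide on a standard neighborhood of an unstabilized knot bounds an overtwisted disk after the surgery. In an overtwisted manifold, any link has a Legendrian representative with any prescribed contact framings, and its rotation numbers can be changed by arbitrary even integers. This is achieved by stabilizing and by summing with boundaries of overtwisted disks.

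Apply this to the cores of the 2-handles from Step 1, so that each has $e=-1$, and move their boundaries off the surgery tori by a Legendrian isotopy. Together with $E_\pm$, we obtain disjoint disks $\Delta_1,\dots,\Delta_r\subset W$ with Legendrian boundaries and $e=-1$. Their exterior is a disjoint union of 1-handlebodies.

We may assume that the boundaries cross the gluing tori along arcs on which $\arg z$ and $\arg w$ are constant, and that their projection $\Gamma_j\subset D_j^\circ$ is generic. Extend the disks radially through $N$ to $D$. Near a double point, use the squares on which both arguments are constant.

\smallskip\noindent{\bf Step 4: A logarithmic function.} We concentrate the curvature of $A$ at points. In each component $Q$ of $D_j^\circ\setminus\Gamma_j$ choose a point $x_Q$, and put $r_Q=\frac1{2\pi}\int_QdA>0$. Near the graph $\Gamma_j\cup\del D_j^\circ$ choose a primitive $\eta$ of $-dA$ that restricts to zero on $\Gamma_j$ and equals $(\rho^2-|w|^2)\,d\arg w$ near $\del D_j^\circ$. By Stokes' theorem, it extends to a primitive on each $Q\setminus\{x_Q\}$ which is $r_Q\,d\arg w$ plus a smooth form in a coordinate $w$ centered at $x_Q$.

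Let $C$ be the union of the fibers of $N$ over the points $x_Q$. Let $dv$ be the radial pullback of the closed form $A+\eta$, extended by $-t_j\,d\arg z-t_i\,d\arg w$ in the product charts. It vanishes on the parts of the disks $\Delta_i$ inside $N$. Over $D_j$, let $u$ be $-t_j$ times the logarithm of the fiber norm, plus the pullback of a function that equals $-t_i\log|w|$ in the product charts and $r_Q\log|w|$ near $x_Q$. Then $F=u+iv$ is a logarithmic function with zeros $C$ and poles $D$.

Near $D$ take the usual symplectic form on a plumbing. It is standard at the double points, and along $D_j$ the tangent planes and the fibers are positive and orthogonal. So $F$ is adapted to it. Lemma \ref{lemma:model} gives a dominated cocycle in the class $a$, and no wall has a closed component. The disks $\Delta_i\cap Z_1$, which we again call $\Delta_i$, have boundaries in leaves of $H_1$. Their exterior is unchanged up to diffeomorphism.

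\smallskip\noindent{\bf Step 5: Thimbles and dual arcs.} Flowing $\del\Delta_i$ along the vector field dual to $dv$ gives a Lagrangian annulus, and after an isotopy this is a collar of $\Delta_i$. The leaves and the contact planes are both transverse to the circle fibers. So the normal bundle of $\Delta_i$ has Euler number $-1$ relative to the leaf framing. The same is true of the zero section in the model of Lemma \ref{lemma:transfer}. Hence the coordinates of that lemma extend from a neighborhood of $\del\Delta_i$ to a smooth identification of a neighborhood of $\Delta_i$ with the model. This extends the symplectic form over a neighborhood $U$ of $Z_2\cup Z_3\cup\bigcup\Delta_i$, and the $\Delta_i$ become thimbles.

For each $i$, choose a path in some $D_j^\circ$ that runs between points $x_Q$ and crosses $\Gamma_j$ exactly once, at a point of the projection of $\del\Delta_i$. We can take these paths embedded and disjoint except at their ends. Lift each one to the leaf of $H_1$ through the corresponding point of $\del\Delta_i$. The lifts end on $\Sigma$ and are the required arcs $\tau_i$.
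\end{proof}

In Step 1 we may add any positive number of trivial handles. Since $D_1$ is symplectic in $U$, we have $\langle c_1(U),D_1\rangle=\chi(D_1)+D_1\cdot D_1$.

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{thrm:3CP2}]
Let $D$ be a line in the first summand, with three trivial handles added. Then $\langle c_1(U),D\rangle=-3$. The manifold $Y'$ is $S^3$, and the other two generators of $H_2(X)$ come from 2-handles attached along an unlink. A neighborhood of a Lagrangian disk is a Weinstein handle, so $c_1(U)$ evaluates on these generators as the rotation numbers, up to sign \cite{Gompf}. The values are odd, and by Step 3 we can take them to be $3$ and $1$.

We can take $U$ to be the complement of a ball. Since $c_1^2=19=2\chi(X)+3\sigma(X)$, a compatible almost-complex structure on $U$ extends over $X$. By \eqref{eq:homotopic}, in the final trisection $\xi_1$ is homotopic to the field of complex tangencies of $\del Z_1$. All almost-complex structures on a 4-dimensional 1-handlebody are homotopic, so $\xi_1$ is homotopic to the tight contact structure. It is overtwisted by Theorem \ref{thrm:LC}, because $\xi_2$ and $\xi_3$ are tight and $\#^3\CP^2$ has no symplectic form \cite{Taubes}.
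\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:questions}]
(1) The argument is Haupt's obstruction for periods of abelian differentials \cite{Haupt}. The anticanonical class $a$ of a del Pezzo surface of degree one is integral, and $a^2=1$. The standard trisection is a connected sum of nine genus one trisections, and its sectors are balls.

Suppose that $[\beta]=a$, and take $\Omega$ and $\gamma_\la$ from Lemma \ref{lemma:inflate}. There is a line bundle with a connection of curvature $-2\pi i\Omega$. Over the ball $Z_\la$ it has a trivialization with connection form $-2\pi i\gamma_\la$. So each $\beta_\la$ has integral periods, and integrating $(\bb_1,\bb_2)$ gives a map $\Sigma\to\RR^2/\ZZ^2$. This map has degree one by \eqref{eq:square}, and its Jacobian is positive outside $B$.

Since $\chi(\Sigma)\ne0$, the form $\bb_1$ has a saddle. A local primitive of $\bb_2$ is strictly monotone along each of the four separatrices, so two of them have overlapping images. Hence some regular value has two preimages, and the degree is at least two. This is a contradiction.

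(2) Let $h$ be the hyperplane class. By Proposition \ref{prop:dominated}, there is a cocycle in the class $h$ dominated by the Fubini--Study form, for which $c_1=3h$. The construction above, applied to a line with one trivial handle, gives a cocycle in the class $h$ dominated by a form on $U$ with $c_1=h|_U$. By \cite{GK} and Lemma \ref{lemma:stab}, we may assume that the two cocycles live on the same trisection.

By Theorem \ref{thrm:LC} and \eqref{eq:homotopic}, every cocycle determines a first Chern class in the cohomology of the spine. This class is constant along paths of cocycles, since domination is an open condition. Restriction from $H^2(X)$ to the spine is injective, because $H^2(Z_\la,\del Z_\la)=0$. So the two cocycles have different Chern classes, and no path joins them.
\end{proof}

\end{document}
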